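\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\title{Weakly compact actions, intermediate subalgebras\\ and the inner radical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathscr I}
\newcommand{\G}{\mathscr G}
\newcommand{\U}{\mathscr U}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
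\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine the countable groups $G$ such that, for every weakly compact action $G\curvearrowright X$, all von Neumann algebras between $\eL(G)$ and $L^\infty(X)\rtimes G$ come from factors of $X$. They are exactly the groups with no nontrivial normal FC-subgroup inside the inner radical. Chifan and Flood had proved that non-inner amenability is sufficient. For weakly compact actions on arbitrary tracial algebras, the exact condition is triviality of the inner radical. For distal actions, and also for mixing actions, it is the icc condition.
\end{abstract}

\section*{Introduction}

Let $G\curvearrowright^\sigma(\A,\tau)$ be a trace-preserving action of a countable group, and put $\M=\A\rtimes G$. A von Neumann algebra $\eL(G)\subseteq\Q\subseteq\M$ \emph{splits} if $\Q=\B\rtimes G$ for an invariant von Neumann subalgebra $\B\subseteq\A$. As in \cite{AGG24}, we call the action \emph{reflecting} if every such $\Q$ splits. For $\A=L^\infty(X)$ this is a Galois correspondence between intermediate algebras and factors of $X$.

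Compact ergodic actions of icc groups are reflecting \cite{CD20,JS21}, and so are rigid actions of certain convergence groups and lattices \cite{AGG24}. Related results on invariant subalgebras appear in \cite{ADJS26}. The problem for general actions of icc groups was posed in \cite{BCCMSW24}, which singles out distal actions as the first unknown case. Chifan and Flood \cite{CF26} recently proved that if $G$ is not inner amenable, then all its weakly compact actions on abelian algebras are reflecting. This covers the free ergodic distal actions of these groups. They also found a weakly mixing action of the non-inner amenable group $\Z_3\wr\mathbb F_2$ that is not reflecting.

We find the exact class of groups for which their theorem holds. An \emph{FC-group} is a group whose conjugacy classes are all finite. Tucker-Drob's \emph{inner radical} $\I(G)$ is the largest normal subgroup $N\lhd G$ carrying a mean that is invariant under left translation by $N$ and conjugation by $G$ \cite[Theorem 13]{TD20}.

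\begin{introthm}\label{A}
For a countable group $G$ the following are equivalent.
\begin{enumerate}
\item Every weakly compact action of $G$ on an abelian von Neumann algebra is reflecting.
\item No nontrivial normal subgroup of $G$ contained in $\I(G)$ is an FC-group.
\end{enumerate}
If $G$ is icc and has a free ergodic weakly compact action, the equivalence remains true when (1) is restricted to free ergodic actions.
\end{introthm}

\noindent The inner radical also controls intermediate algebras when (2) fails, and when $\A$ is not abelian.

\begin{introthm}\label{B}
Let $G\curvearrowright(\A,\tau)$ be a weakly compact action on any tracial von Neumann algebra. Then every intermediate algebra $\Q$ is generated by $\eL(G)$ and $\Q\cap(\A\rtimes\I(G))$. All such actions of $G$ are reflecting if and only if $\I(G)=\{e\}$.
\end{introthm}

\noindent Non-inner amenability in \cite{CF26} means that $G\setminus\{e\}$ has no conjugation invariant mean. This forces $\I(G)=\{e\}$, so each of the two theorems contains \cite[Theorem A]{CF26}. For new examples, let $G_0=\Z_3\wr\mathbb F_2$. Projecting means to the coordinates shows that the inner amenable group $\bigoplus_{\mathbb N}G_0$ has trivial inner radical. In the same way, if $S_\infty$ is the finitary symmetric group, then $\I(G_0\times S_\infty)=S_\infty$. So $G_0\times S_\infty$ satisfies the condition of Theorem \ref{A} but not that of Theorem \ref{B}.

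The lamplighter group $\Z_2\wr\Z$ shows that the icc condition does not suffice in Theorem \ref{A}. It does suffice for distal actions, and this settles the distal case of the problem in \cite{BCCMSW24} for all groups. It suffices for mixing actions too, in contrast with the weakly mixing example above.

\begin{introthm}\label{C}
For a countable group $G$ the following are equivalent: (1) $G$ is icc; (2) every distal pmp action of $G$ is reflecting; (3) every mixing pmp action of $G$ is reflecting.
\end{introthm}

\noindent The proofs study the set of group elements that occur in the Fourier expansions of $\E_\Q(\A)$. Sections \ref{s1} and \ref{s2} show that weak compactness confines this set to $\I(G)$. Section \ref{s3} shows that, for abelian $\A$, the normal closure of each of its nontrivial elements contains a nontrivial normal FC-subgroup. The theorems are proved in Section \ref{s4}, using the examples of Section \ref{s5} for the converse implications.

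\section{The inner radical}\label{s1}

The following criterion takes the place of the spectral gap used in \cite{CF26}. The first half of its proof is the argument of the zero--two law \cite{Fo71}.

\begin{lemma}\label{02}
Let $(\mu_n)$ be a net of probability measures on $G$ that is asymptotically conjugation invariant in $\ell^1$-norm. If $\liminf_n\sum_g\mu_n(g)^{1/2}\mu_n(kg)^{1/2}>0$, then $k\in\I(G)$.
\end{lemma}

\begin{proof}
Put $\nu_n(g)=\min\{\mu_n(g),\mu_n(kg)\}$. By Cauchy--Schwarz, $\liminf\|\nu_n\|_1>0$. Let $(m,\nu)$ be a weak-$*$ cluster point of $(\mu_n,\nu_n)$ in the convolution algebra $\ell^\infty(G)^*$. Then $m$ is a conjugation invariant mean, $\nu$ commutes with $\delta_k$, and $\beta=\|\nu\|>0$. With $p=(\delta_e+\delta_k)/2$ we have $m=p*\nu+r$, where $r\geq0$ also commutes with $\delta_k$. Expanding the $j$th power gives
\[
\|(\delta_k-\delta_e)*m^{*j}\|\leq\sum_{i=0}^j\binom ji\beta^i(1-\beta)^{j-i}\|(\delta_k-\delta_e)*p^{*i}\|.
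\]
This tends to $0$ as $j\to\infty$, because $\|(\delta_k-\delta_e)*p^{*i}\|\to0$. So a cluster point of $(m^{*j})_j$ is invariant under conjugation and under left translation by $k$. It is therefore left invariant under the normal closure $N$ of $k$.

By Day's convexity argument there are probability measures $\lambda_n$ on $G$ having both invariance properties asymptotically in norm. For a probability measure $\lambda$ on $G$, define one on $N$ by
\[
\tilde\lambda(s)=\sum_{g:\,\lambda(g)>0}\lambda(sg)\lambda(g)/\lambda(Ng).
\]
The map $\lambda\mapsto\tilde\lambda$ is conjugation equivariant. It is $3$-Lipschitz, since $x\mapsto x\otimes x/\|x\|_1$ is $3$-Lipschitz on each $\ell^1(Ng)_+$. Also $\|\delta_t*\tilde\lambda-\tilde\lambda\|_1\leq\|\delta_t*\lambda-\lambda\|_1$ for $t\in N$. A cluster point of $(\tilde\lambda_n)$ now shows that $N\leq\I(G)$.
\end{proof}

\section{Weakly compact actions}\label{s2}

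We use the $L^1$-form of \cite[Definition 3.1]{OP07}. Here $\bar\A$ is the conjugate algebra.

\begin{definition}
The action $G\curvearrowright^\sigma(\A,\tau)$ is \emph{weakly compact} if there is a net $\xi_n\in L^1(\A\bar\otimes\bar\A)_+$, with both marginals equal to $1$, such that $\|(\sigma_g\otimes\bar\sigma_g)(\xi_n)-\xi_n\|_1\to0$ for $g\in G$ and $\tau((a\otimes\bar a)\xi_n)\to1$ for $a\in\U(\A)$.
\end{definition}

\noindent The last condition says that $\|(a\otimes\bar a)\xi_n^{1/2}-\xi_n^{1/2}\|_2\to0$. Given the marginals, it is equivalent to
\begin{equation}\label{wc}
\tau((a\otimes\bar b)\xi_n)\to\tau(ab^*)\qquad(a,b\in\A).
\end{equation}
The left side is bounded by $\|a\|_2\|b\|_2$, so it suffices to check \eqref{wc} on an $L^2$-total set. Hence weak compactness passes to tensor products. It also passes to invariant subalgebras, by applying conditional expectations to $\xi_n$.

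\begin{lemma}\label{radwc}
The conjugation action of $G$ on any invariant subalgebra of $\eL(\I(G))$ is weakly compact.
\end{lemma}

\begin{proof}
Take finitely supported probability measures $\mu_n$ on $\I(G)$ that are asymptotically invariant under left translation and under $G$-conjugation. Put $\eta_n=\sum_s\mu_n(s)^{1/2}u_s\otimes\bar u_s$ and $\xi_n=\eta_n\eta_n^*$. These elements have marginals $1$, are asymptotically invariant, and satisfy \eqref{wc} for $a=u_s$, $b=u_t$.
\end{proof}

\begin{definition}
The \emph{support} of an intermediate algebra $\eL(G)\subseteq\Q\subseteq\M$ is
\[
\supp(\Q)=\{g\in G:\E_\A\E_\Q(\A u_g)\neq0\}.
\]
\end{definition}

\noindent Thus $g\notin\supp(\Q)$ if and only if $\E_\Q(\A)\perp\A u_g$. If $\supp(\Q)$ lies in a subgroup $N$, then $\E_\Q(\A)\subseteq\A\rtimes N$. Since $\E_\Q(au_g)=\E_\Q(a)u_g$, the algebra $\Q$ is then generated by $\eL(G)$ and $\Q\cap(\A\rtimes N)$. In particular (compare \cite[Theorem 3.2]{CD20}),
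\begin{equation}\label{split}
\Q\text{ splits}\iff\E_\Q(\A)\subseteq\A\iff\supp(\Q)=\{e\}.
\end{equation}

\begin{theorem}\label{inrad}
If $G\curvearrowright(\A,\tau)$ is weakly compact, then $\supp(\Q)\subseteq\I(G)$ for every intermediate algebra $\Q$.
\end{theorem}

\begin{proof}
Following an idea of \cite{CF26}, we project the net and take square roots: let $\zeta_n=\E_{\Q\bar\otimes\bar\Q}(\xi_n)^{1/2}$. By the Powers--St\o rmer inequality, these unit vectors are asymptotically invariant under each $\operatorname{Ad}(u_g\otimes\bar u_g)$. Let $\mu_n(g)$ be the squared norm of the component of $\zeta_n$ in $L^2(\A)u_g\otimes L^2(\bar\M)$. The probability measures $\mu_n$ are then asymptotically conjugation invariant.

For $k\in\supp(\Q)$, choose $d\in\U(\A)$ such that $x=du_k$ satisfies $a:=\E_\A\E_\Q(x)\neq0$. By \eqref{wc},
\[
\sum_g\mu_n(g)^{1/2}\mu_n(kg)^{1/2}\geq|\ip{(x\otimes\bar x)\zeta_n,\zeta_n}|=|\tau((a\otimes\bar a)\xi_n)|\to\|a\|_2^2>0.
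\]
Lemma \ref{02} gives $k\in\I(G)$.
\end{proof}

\section{Normal FC-subgroups}\label{s3}

This section is devoted to the following result, which does not use weak compactness.

\begin{theorem}\label{fc}
Suppose that $\A$ is abelian and $e\neq k\in\supp(\Q)$. Then the normal closure $K$ of $k$ contains a nontrivial FC-subgroup that is normal in $G$.
\end{theorem}

\noindent We write $[z,w]=z^{-1}w^{-1}zw$. Let $\mathcal H=L^2(\ip{\M,e_\Q})$ and $\xi=e_\Q\in\mathcal H$. The representation $\pi(g)\eta=u_g\eta u_g^*$ fixes the unit vector $\xi$. The group $\G=(\U(\A)\rtimes G)\times\U(\A)$ acts unitarily on $\mathcal H$ by
\[
V\eta=du_g\eta a,\qquad V=(d,g,a).
\]
Write $\dot V=g$. The automorphism $t\cdot V=(\sigma_t(d),tgt^{-1},\sigma_t(a))$ is implemented by $\pi(t)$. We have
\begin{equation}\label{coef}
\ip{V\xi,\xi}=\tau(\E_\Q(du_g)a),\quad\text{which vanishes if $g\neq e$ and either $a=1$ or $d=1$.}
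\end{equation}
Let $S$ be the set of conjugates of $k^{\pm1}$. As $k\in\supp(\Q)$, there is $c\in(0,1]$ such that the $G$-invariant set
\[
I=\{V\in\G:\dot V\in S,\ \re\ip{V\xi,\xi}\geq c\}
\]
maps onto $S$.

Commutativity of $\A$ is exploited in the next lemma. The idea of deriving commutation from coincidences between reordered products comes from the theory of permutable products in groups \cite{CLMR85}.

\begin{lemma}\label{comm}
For every $\eps>0$ there is $\kappa(\eps)>0$ with the following property. Let $V,W$ be finitely valued random elements of $\G$ whose mean operators $\bar V,\bar W$ satisfy $\|\bar V^*\bar W\xi\|\geq\eps$. Let $a,a'$ be copies of $\dot V$ and $b,b'$ copies of $\dot W$, all independent. Then $aa'^{-1}$ and $bb'^{-1}$ commute with probability at least $\kappa(\eps)$.
\end{lemma}

\begin{proof}
Choose $m$ with $p:=\eps^{4m+2}/2\geq1/m!$. Using independent copies throughout, take $W_0$ and $U_i=W_i\tilde W_i^{-1}\tilde V_iV_i^{-1}$ for $1\leq i\leq m$. For a permutation $\theta$ put $U_\theta=U_{\theta(1)}\cdots U_{\theta(m)}$. With $X=\bar V^*\bar W$, each vector $U_\theta W_0\xi$ has mean $\bar W(X^*X)^m\xi$. The norm of this mean is at least $\|X(X^*X)^m\xi\|\geq\eps^{2m+1}$.

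Since $\A$ is abelian, the third coordinate of $U_\theta$ does not depend on $\theta$. So \eqref{coef} gives $U_\theta W_0\xi\perp U_{\theta'}W_0\xi$ unless $\dot U_\theta=\dot U_{\theta'}$. Therefore
\[
2p\leq\mathbf E\Big\|\frac1{m!}\sum_\theta U_\theta W_0\xi\Big\|^2\leq\frac1{m!^2}\sum_{\theta,\theta'}\mathbf P(\dot U_\theta=\dot U_{\theta'}),
\]
and $\mathbf P(\dot U_\theta=\dot U_{\theta'})\geq p$ for some $\theta\neq\theta'$. Write $x_l=\dot U_l$. After cancelling the common initial segment, this equation has the form
\[
x_iP_1=P_2x_jx_iP_3,
\]
where $i\neq j$, no word $P_l$ involves $x_i$, and $P_2$ does not involve $x_j$.

Resample $W_i$ and $V_j$, obtaining $x_i'$ and $x_j'$. By two applications of Cauchy--Schwarz, with probability at least $p^4$ the equation holds for all four choices of old and new values. In that event, comparing the equations for $x_i$ and $x_i'$ shows that $x_ix_i'^{-1}$ commutes with both $P_2x_j$ and $P_2x_j'$. It thus commutes with $x_j^{-1}x_j'$. As $x_ix_i'^{-1}=\dot W_i\dot W_i'^{-1}$ and $x_j^{-1}x_j'=\dot V_j\dot V_j'^{-1}$, we may take $\kappa(\eps)=p^4$.
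\end{proof}

For an ultrafilter $y\in\beta I$, let $W_y=\lim_{V\to y}V$ in the weak operator topology, and put
\[
f_y=W_y\xi,\qquad D_y=\{z\in G:V\mapsto\dot V^{-1}z\dot V\text{ is constant on some member of }y\}.
\]
The map $y\mapsto f_y$ is weakly continuous, $\|f_y\|\leq1$, and $\re\ip{f_y,\xi}\geq c$. Each $D_y$ is a subgroup. For $t\in G$ we have $f_{ty}=\pi(t)f_y$ and $D_{ty}=tD_yt^{-1}$. The sets
\[
\Omega(z)=\{y\in\beta I:z\notin D_y\}
\]
are closed, and satisfy $\Omega(z^{-1}z')\subseteq\Omega(z)\cup\Omega(z')$ and $\Omega(tzt^{-1})=t\Omega(z)$. Finally, for $z\in G$ and $\|f\|\leq1$, let
\[
\omega(z,f)=\sup\{|\ip{Vf,f}|:V\in\G,\ \dot V=z\}.
\]
This is $2$-Lipschitz in $f$, and $\omega(z,f)=\omega(z^{-1},f)=\omega(tzt^{-1},\pi(t)f)$.

\begin{lemma}\label{cosets}
For $y\in\beta I$, the set $\{z:\omega(z,f_y)>\eps\}$ meets at most $2/\kappa(\eps)$ left cosets of $D_y$.
\end{lemma}

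\begin{proof}
The set is symmetric, so we may count right cosets. Suppose that it contains $z_1,\dots,z_n$ with $z_iz_j^{-1}\notin D_y$ for $i\neq j$. Choose $V_i$ with $\dot V_i=z_i$ and $\ip{V_if_y,f_y}>\eps$, and let $\bar V$ be their average. The set of $W\in I$ with $\re\ip{\bar Vf_y,W\xi}>\eps$ belongs to $y$. Within it we can choose $W_1,\dots,W_n$ successively so that, for all $i\neq j$, the $n$ elements $\dot W_l^{-1}z_iz_j^{-1}\dot W_l$ are distinct. Then $z_iz_j^{-1}$ commutes with $\dot W_l\dot W_{l'}^{-1}$ only if $i=j$ or $l=l'$. Lemma \ref{comm}, applied to the uniform distributions, gives $\kappa(\eps)\leq2/n$.
\end{proof}

We say that a statement holds for \emph{$y$-generic $w$} if, for $y$-almost every $V$, it holds for $w=\dot V\dot V'^{-1}$ for $y$-almost every $V'$. This defines an ultrafilter on $G$. Let $\Psi_y$ be the weak limit of $\pi(\dot V)$ along $y$. The $y$-generic weak limit of $\pi(w)$, and also of $\pi(w^{-1})$, is the positive contraction $\Theta_y=\Psi_y\Psi_y^*$. Since $\Psi_y\xi=\xi$, we have $\ip{\Theta_yf,f}\geq|\ip{f,\xi}|^2$.

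\begin{lemma}\label{gen}
Let $y,y'\in\beta I$, and let ``generic'' mean $y$-generic.
\begin{enumerate}
\item[(a)] An element $z$ commutes with generic $w$ if and only if $z\in D_y$.
\item[(b)] If $\|f\|\leq1$ and $\delta>0$, then $\omega(w,f)>|\ip{f,f_y}|^2-\delta$ for generic $w$.
\item[(c)] If $\ip{f_{y'},f_y}\neq0$, then generic $w$ lies in $D_{y'}$. In particular, generic $w$ lies in $D_y$.
\item[(d)] If $z\in N\lhd G$ and $y'\in\Omega(z)$, then $\Theta_yf_{y'}=f_{y''}$ for some $z'\in N$ and $y''\in\Omega(z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $z$ commutes with $\dot V\dot V'^{-1}$ exactly when $\dot V^{-1}z\dot V=\dot V'^{-1}z\dot V'$.

(b) We have
\begin{equation}\label{pos}
\lim_{V\to y}\lim_{V'\to y}\ip{VV'^{-1}f,f}=\|W_y^*f\|^2\geq|\ip{f,f_y}|^2.
\end{equation}

(c) By (b) and Lemma \ref{cosets}, generic $w$ lies in a single coset $tD_{y'}$. So there are $V\in I$ and $J\in y$ with $\dot V\dot V'^{-1}\in tD_{y'}$ for all $V'\in J$. Hence $\dot V'\dot V''^{-1}\in D_{y'}$ for all $V',V''\in J$.

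(d) We first show that for every $z\in G$ and successively generic $w_1,w_2,w_3$,
\begin{equation}\label{engel}
[[[z,w_1],w_2],w_3]=e.
\end{equation}
Put $t=z^{-1}w_1^{-1}z$ and $z_1=[z,w_1]=tw_1$. The generic limit of $\ip{f_{ty},f_y}$ is $\ip{\Theta_yf_{zy},f_{zy}}\geq c^2$. So for generic $w_1$ we have $\ip{f_{ty},f_y}\neq0$ and $w_1\in D_y$. By (c), generic $w_2$ lies both in $D_y$ and in $D_{ty}=z_1D_yz_1^{-1}$. Then $[z_1,w_2]\in D_y$, and (a) gives \eqref{engel}.

Next we claim that there is $z'\in N$ with $w^{-1}z'w\notin D_{y'}$ for generic $w$. Otherwise, for every $z'\in N\setminus D_{y'}$, we would have $[z',w]\in N\setminus D_{y'}$ for generic $w$. Applying this three times, starting from $z$, contradicts \eqref{engel}. Thus $wy'\in\Omega(z')$ for generic $w$, and we let $y''$ be the generic limit of $wy'$.
\end{proof}

The main step is to produce an element whose whole conjugacy class lies in boundedly many cosets.

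\begin{prop}\label{bounded}
Suppose that $\Omega(z)\neq\emptyset$ for all $z\in K\setminus\{e\}$. Then there are $v\in K\setminus\{e\}$, $Y\subseteq\beta I$ and $C<\infty$ such that $K\cap\bigcap_{y\in Y}D_y=\{e\}$ and, for each $y\in Y$, the $G$-conjugates of $v^{\pm1}$ meet at most $C$ left cosets of $D_y$.
\end{prop}

\begin{proof}
The function $y\mapsto\|f_y\|$ is $G$-invariant and lower semicontinuous. Put
\[
\rho=\sup_{z\in K\setminus\{e\}}\ \min_{y\in\Omega(z)}\|f_y\|^2,\qquad Y=\{y:\|f_y\|^2\leq\rho\}.
\]
Then $Y$ is closed and invariant, and it meets $\Omega(z)$ for every $z\in K\setminus\{e\}$. This is the first assertion.

Let $\delta>0$ be small in terms of $c$. The constants in $O(\delta)$ below depend only on $c$. The set
\[
N=\{z\in K:\|f_y\|^2\geq\rho-\delta^2\text{ for all }y\in\Omega(z)\}
\]
is a nontrivial normal subgroup of $G$. Fix $z_0\in N\setminus\{e\}$ and put
\[
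\T=\{f_y:y\in\Omega(z_0)\cap Y\},\qquad|t|=\sup_{f\in\T}\|\pi(t)f-f\|\quad(t\in G).
\]
The function $|\cdot|$ is symmetric and subadditive. Since $\pi(z_0)\T=\T$, we also have $|z_0^{-1}tz_0|=|t|$.

\smallskip\noindent\emph{Step 1. For every $y\in\beta I$ and $y$-generic $w$,}
\begin{equation}\label{unif}
|w|\leq6\delta\qquad\text{and}\qquad\omega(w,f)\geq|\ip{f,f_y}|^2-9\delta\quad\text{for all }f\in\T.
\end{equation}
The set $\T$ is weakly compact. For $f\in\T$, the relatively open set $\{f'\in\T:\re\ip{f',f}>\rho-2\delta^2\}$ contains $f$ and lies in the $2\delta$-ball around $f$. So $\T$ contains a finite $2\delta$-net. For $f\in\T$, Lemma \ref{gen}(d) gives $\ip{\Theta_yf,f}\geq\|\Theta_yf\|^2\geq\rho-\delta^2$. Hence $\|\pi(w)f-f\|\leq2\delta$ for generic $w$. Applying this and Lemma \ref{gen}(b) to the points of the net proves \eqref{unif}.

\smallskip\noindent\emph{Step 2. Construction of $v$.} Given $z_i\neq e$ and $y_i\in\Omega(z_i)\cap Y$, use Lemma \ref{gen}(a) to choose $w_i$ that satisfies \eqref{unif} for $y=y_i$ and has
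\[
z_{i+1}:=[z_i,w_i]\neq e.
\]
Choose $y_0$ and $y_1$ arbitrarily. For $i\geq2$, as long as possible, choose $y_i$ with $|\ip{f_{y_i},f_{y_j}}|<c^2/2$ for all $1\leq j<i$. If $y_1,\dots,y_n$ have been chosen, then
\[
n^2c^2\leq\|f_{y_1}+\dots+f_{y_n}\|^2\leq n+n^2c^2/2.
\]
So the process stops with some $n\leq2/c^2$. Put $v=z_{n+1}$.

We have $|z_1|\leq2|w_0|$, and hence $|z_i|=O(\delta)$ for all $i\geq1$. Also $\Omega(z_{i+1})\subseteq\Omega(z_i)\cup w_i^{-1}\Omega(z_i)$. By induction, $f_y$ is within $O(\delta)$ of $\T$ for every $y\in\Omega(v)\cap Y$.

\smallskip\noindent\emph{Step 3. Counting cosets.} Let $m=2^{\lceil2/c^2\rceil}$, $\eps=c^4/16$, and
\[
B_y=\{s\in G:\omega(s,f_y)>2\eps,\ \|\pi(s)f_y-f_y\|\leq\eps/(2m)\}.
\]
These sets are symmetric, contain $e$, and satisfy $B_{ty}=tB_yt^{-1}$.

Let $y\in\Omega(v)\cap Y$. Since the process stopped, $|\ip{f_y,f_{y_i}}|\geq c^2/2$ for some $1\leq i\leq n$. We have $z_{i+1}=(z_i^{-1}w_i^{-1}z_i)w_i$ and $z_{j+1}=z_j^{-1}(w_j^{-1}z_jw_j)$. So $v$ is a product of at most $m$ elements $s=t^{-1}w_i^{\pm1}t$, where $t$ is a subproduct of $z_iw_{i+1}\cdots w_n$. Here $|t|$ and $|s|$ are $O(\delta)$, so $\pi(t)$ and $\pi(s)$ move $f_y$ by $O(\delta)$. By \eqref{unif},
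\[
\omega(s,f_y)=\omega(w_i,\pi(t)f_y)\geq c^4/4-O(\delta).
\]
Thus $s\in B_y$ if $\delta$ is small enough. We conclude that $v\in D_y\cup B_y^m$ for every $y\in Y$. As $Y$ is invariant, the same holds for all conjugates of $v^{\pm1}$.

Finally, if $t\in B_y^j$ with $j\leq m$, then $\|f_{ty}-f_y\|\leq\eps/2$. So $\omega(s,f_{ty})>\eps$ for all $s\in B_y$. By Lemma \ref{cosets}, the set $B_ytD_y=B_yD_{ty}t$ consists of at most $2/\kappa(\eps)$ left cosets of $D_y$. By induction, $B_y^m$ meets at most $(2/\kappa(\eps))^m$ of them.
\end{proof}

Two more lemmas turn these bounds into an FC-subgroup. The first is a uniform version of Trofimov's theorem on bounded graph automorphisms \cite{Tr84}. We include a proof, based on the collection argument of Dietzmann's lemma.

\begin{lemma}\label{trof}
Let a group $N$ be generated by a symmetric conjugation invariant set $E$. Suppose that $N$ acts on a set $X$, with $|Ex|\leq C$ for all $x\in X$. Then the orbits of $[N,N]$ have size bounded in terms of $C$ alone.
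\end{lemma}

\begin{proof}
We may assume that $e\in E$ and $X=Nx$. Let $F\subseteq E$ be conjugation invariant, and write $Fx=\{t_1x,\dots,t_rx\}$ with $t_i\in F$. Then
\begin{equation}\label{sort}
F^nx=\{t_1^{m_1}\cdots t_r^{m_r}x:m_i\geq0,\ \textstyle\sum m_i=n\}.
\end{equation}
Indeed, $F^nx=\bigcup_it_iF^{n-1}x$, so every point of $F^nx$ has the form $t_{i_1}\cdots t_{i_n}x$. Since $t_{i_j}t_{i_{j+1}}\in t_{i_{j+1}}F$, the lexicographically least such expression has $i_1\leq\dots\leq i_n$.

Take for $F$ the conjugacy class of $a\in E$, and write $t_i=g_iag_i^{-1}$ with all $g_i\in E^l$. Then $t_i^m\in a^mE^{2l}$, so $F^nx\subseteq a^nE^{2lr}x$. The nondecreasing sequence $|F^nx|$ is therefore eventually constant. For large $n$ we get $bF^nx=F^{n+1}x$ for all $b\in F$. So the normal subgroup $N_a=\ip{F^{-1}F}$ has one finite orbit, and hence all its orbits are finite.

Now take $F=E$. By \eqref{sort}, $T=\ip{t_1,\dots,t_r}$ is transitive. The normal subgroup $N_0=N_{t_1}\cdots N_{t_r}$ has finite orbits, and $T$ is central modulo $N_0$. A transitive abelian permutation group is its own centralizer. So $N$ acts on the set of $N_0$-orbits through an abelian group, and $[N,N]x\subseteq N_0x$ is finite.

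For uniformity, suppose that $|[N_i,N_i]x_i|\to\infty$ in a sequence of examples with the same $C$. The set $R_i=\{[a,b]:a,b\in E_i\}$ is symmetric, contains $e$, and generates $[N_i,N_i]$. So for each $n$, eventually $|R_i^nx_i|\geq n$. The group generated by an ultraproduct of the $E_i$, acting on the ultraproduct of the $X_i$, then contradicts the finiteness just proved.
\end{proof}

\begin{lemma}\label{resid}
Let $L\leq K$ be a nontrivial normal subgroup of $G$. Suppose that, for some $C$, the set $\Phi$ of homomorphisms from $L$ to groups of order at most $C$ separates points. Then $L$ contains a nontrivial FC-subgroup that is normal in $G$.
\end{lemma}

\begin{proof}
Let $R$ consist of the $l\in L$ such that $\varphi(l)$ lies in the solvable radical of $\varphi(L)$ for all $\varphi\in\Phi$. This is a solvable characteristic subgroup of $L$. If $R\neq\{e\}$, the last nontrivial term of its derived series will do. So assume that $R=\{e\}$. We show that every $h\in S$ centralizes a finite index subgroup of $L$. Since $L\leq\ip S$, this implies that $L$ is an FC-group.

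Put $\alpha=\operatorname{Ad}h$, and for $u,u'\in L$ let
\[
\gamma(u,u')=(uhu^{-1})(u'hu'^{-1})^{-1}=u\,\alpha(u^{-1}u')\,u'^{-1}.
\]
Then $\varphi(\gamma(u,u'))$ depends only on $u,u'$ modulo $L_\varphi=\ker\varphi\cap\ker(\varphi\alpha)$, which has index at most $C^2$. Below, $U,U',\dots$ denote finite index normal subgroups of $L$. The group $H(U)=\ip{\gamma(U,U)}$ is normalized by $U$, and $H(U)U=U\alpha(U)\lhd L$. So $H(U)$ is subnormal in $L$.

We claim that for every $U$ there are $U'\leq U$ and $u\in U$ such that $H(U')$ commutes with $uH(U')u^{-1}$. Call $(u_1,\dots,u_4)\in U^4$ a \emph{solution} if $\gamma(u_1,u_2)$ and $\gamma(u_3,u_4)$ commute. Let $\beta(U')$ be the proportion of cosets of $(U')^4$ in $U^4$ that contain a solution. Choose $V_0\in I$ with $\dot V_0=h$. Apply Lemma \ref{comm} with $V$ and $W$ both distributed as $u\cdot V_0$, for $u$ uniform on a transversal of $U/U'$. This gives $\beta(U')\geq\kappa(c^2)$. So we can choose $U'$ with
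\[
(1-C^{-8})\beta(U')<\inf\beta.
\]
Suppose that every coset of $(U')^4$ contains a non-solution. Each non-solution is detected by some $\varphi\in\Phi$, and then its whole $(U'\cap L_\varphi)^4$-coset consists of non-solutions. Intersecting finitely many of the $U'\cap L_\varphi$ gives $U''$ with $\beta(U'')\leq(1-C^{-8})\beta(U')$, a contradiction. So some coset $\prod_iu_iU'$ consists of solutions. Since $\gamma(s,u_2)\gamma(s',u_2)^{-1}=\gamma(s,s')$, it follows that $u_1H(U')u_1^{-1}$ commutes with $u_3H(U')u_3^{-1}$. This proves the claim.

Iterate the claim to get $L=U_0\geq U_1\geq\dots\geq U_n$, with $2^n>C$. For each $\varphi\in\Phi$ there is $i<n$ with $\varphi(U_i)=\varphi(U_{i+1})$. Then $\varphi(U_i)$ normalizes $\varphi(H(U_{i+1}))$, so the latter group is abelian. Being subnormal, it lies in the solvable radical of $\varphi(L)$. As $H(U_n)\leq H(U_{i+1})$, we obtain $H(U_n)\leq R=\{e\}$. Thus $h$ centralizes $U_n$.
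\end{proof}

\begin{proof}[Proof of Theorem \ref{fc}]
Suppose first that $\Omega(z)=\emptyset$ for some $z\in K\setminus\{e\}$. By compactness of $\beta I$, the set $\{h^{-1}zh:h\in S\}$ is finite. Apply Lemma \ref{trof} to the conjugation action of $K=\ip S$ on the $G$-conjugacy class of $z$. It shows that $z$ belongs to
\[
Z=\{x\in K:x\text{ has finitely many }[K,K]\text{-conjugates}\},
\]
which is a normal subgroup of $G$. The group $Z\cap[K,K]$ is FC. If it is trivial, then $Z$ is abelian. In both cases we are done.

Otherwise take $v$ and $Y$ from Proposition \ref{bounded}, and let $N$ be the normal closure of $v$. If $N$ is abelian we are done. If not, Lemma \ref{trof} shows that $L=[N,N]$ has uniformly bounded orbits on $\bigsqcup_{y\in Y}G/D_y$. This action of $L$ is faithful, so Lemma \ref{resid} applies.
\end{proof}

\section{Proofs of the main results}\label{s4}

\begin{proof}[Proof of Theorem \ref{A}]
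Suppose that (1) fails. By \eqref{split}, some intermediate algebra has an element $k\neq e$ in its support. The normal closure of $k$ lies in $\I(G)$ by Theorem \ref{inrad}. It contains a nontrivial normal FC-subgroup of $G$ by Theorem \ref{fc}. So (2) fails.

If (2) fails, Proposition \ref{ex} and Lemma \ref{radwc} give a weakly compact action on an abelian algebra $\A\subseteq\eL(\I(G))$ that is not reflecting. When $G$ is icc this action is weakly mixing, because $L^2(\A)\ominus\C\subseteq\ell^2(G\setminus\{e\})$. Its product with a free ergodic weakly compact action is then free, ergodic and weakly compact. By \eqref{split}, the same intermediate algebra still does not split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion follows from Theorem \ref{inrad}, and it gives splitting when $\I(G)=\{e\}$. Otherwise, apply Proposition \ref{ex} to $N=\I(G)$ and use Lemma \ref{radwc}.
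\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $G$ is not icc. Its FC-centre $N$ is a nontrivial FC-group, and the conjugation action on $\eL(N)$ is compact. So Proposition \ref{ex} shows that (2) fails. Proposition \ref{nonicc}, applied to a Bernoulli action with diffuse base, shows that (3) fails. From now on $G$ is icc and $\Q$ is an intermediate algebra.

\smallskip\noindent\emph{Distal actions.} This part extends the case of compact extensions treated in \cite{CD20}. By definition, there is a transfinite chain of invariant subalgebras $\A_\alpha$ from $\C$ to $\A$, continuous at limit ordinals, such that $L^2(\A_{\alpha+1})$ is spanned by finitely generated invariant $\A_\alpha$-modules. Put $\B=\Q\cap\A$ and $\mathcal C_\alpha=\B\vee\A_\alpha$. By \eqref{split}, it suffices to prove by induction that $\E_\Q(\mathcal C_\alpha)\subseteq\B$. Only the successor step needs an argument.

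Assume the statement for $\mathcal C=\mathcal C_\alpha$, so that $\E_\Q=\E_\B$ on $L^1(\mathcal C)$. The space $L^2(\mathcal C_{\alpha+1})$ is spanned by finitely generated invariant closed $\mathcal C$-modules $\mathcal V$. Fix one, with an orthonormal basis $v_1,\dots,v_r$ over $\mathcal C$. Thus $\E_{\mathcal C}(v_jv_l^*)=\delta_{jl}q_j$ for projections $q_j$. Let $(c_{ij})_i$ be an orthonormal basis of $L^2(\mathcal C)q_j$ over $\B$. Then $(c_{ij}v_j)_{i,j}$ is an orthonormal basis of $\mathcal V$ over $\B$.

Fix $j$. Since $\E_\Q(c_{ij}c_{i'j}^*)=\E_\B(c_{ij}c_{i'j}^*)$, the maps $x\mapsto c_{ij}^*x$ extend to partial isometries $L^2(\Q)\to L^2(\M)$ with orthogonal ranges. Bessel's inequality gives
\[
\sum_i\|\E_\Q(c_{ij}v_j)\|_2^2\leq\|v_j\|_2^2\leq1.
\]
Let $P_g$ be the projection onto $L^2(\A)u_g$, and put $t(g)=\sum_{i,j}\|P_g\E_\Q(c_{ij}v_j)\|_2^2$. Then $\sum_gt(g)\leq r$. The operator $T=P_g\E_\Q|_{\mathcal V}$ is left $\B$-linear, and $t(g)$ is the canonical trace of $T^*T$ over $\B$. So $t(g)$ does not depend on the basis. Applying $\sigma_h$ to the basis gives $t(hgh^{-1})=t(g)$. As $G$ is icc, $t(g)=0$ for $g\neq e$. Hence $\E_\Q(\mathcal V)\subseteq L^2(\A)$, and $\E_\Q(\mathcal C_{\alpha+1})\subseteq\A\cap\Q=\B$.

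\smallskip\noindent\emph{Mixing actions.} Suppose that $e\neq k\in\supp(\Q)$, and use the notation of Section \ref{s3}. As $S$ is infinite, there is $y\in\beta I$ along which $\dot V$ leaves every finite set. Then $y$-generic $w$ also avoids any given finite set. Write $d^\circ=d-\tau(d)$. By Lemma \ref{gen}(a),(c), formula \eqref{pos} and mixing, we can choose inductively $U_j=(d_j,w_j,a_j)\in\G$ for $j\geq1$, with inverses denoted $U_{-j}=(d_{-j},w_{-j},a_{-j})$, such that:
\begin{itemize}
\item the elements $w_j\in D_y\setminus\{e\}$, $j\geq1$, are distinct and commute, and $\re\ip{U_j\xi,\xi}\geq c^2/2$;
\item $|\ip{\sigma_s(d_i^\circ),d_i^\circ}|\leq1/j$ whenever $0<|i|<j$ and $s=w_j^{\pm1}\prod_{0<l<j}w_l^{\eps_l}$ with $\eps_l\in\{0,\pm1\}$.
\end{itemize}
Let $\Lambda$ be the infinite abelian group generated by the $w_j$. Take $J$ uniform in $\{\pm1,\dots,\pm n\}$ and, independently, $t$ uniform in a finite set $F\subset\Lambda$. Consider the random operator
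\[
X\eta=\sigma_t(d_J^\circ)u_{w_J}\,\eta\,\sigma_t(a_J).
\]
Its mean $\bar X$ is self-adjoint. By \eqref{coef}, removing $\tau(d_J)$ does not change the coefficient at $\xi$, so $\ip{\bar X\xi,\xi}\geq c^2/2$. Take independent copies $X_1,\dots,X_m$ and independent uniform permutations $\theta,\theta'$. As in Lemma \ref{comm},
\[
(c^2/2)^{2m}\leq\|\bar X^m\xi\|^2\leq\mathbf E\ip{X_\theta\xi,X_{\theta'}\xi}=\mathbf E\,\tau\Big(\prod_{i=1}^m\sigma_{t_i}(q_i)\Big),\qquad q_i=\sigma_{s_i}(d_{J_i}^\circ)\sigma_{s_i'}(d_{J_i}^\circ)^*.
\]
Here $s_i$ is the product of the $w_{J_l}$ over the indices $l$ preceding $i$ in $\theta$, and $s_i'$ is defined in the same way from $\theta'$. As $|F|\to\infty$, mixing makes the right side converge to $\mathbf E\prod_i\tau(q_i)$. Each factor has modulus at most $1$.

Suppose that the $|J_i|$ are distinct and $\theta\neq\theta'$. Then some pair $i,l$ with $|J_i|<|J_l|$ is ordered differently by $\theta$ and $\theta'$. The second condition above gives $|\tau(q_i)|\leq1/|J_i|$. Letting $n\to\infty$, only the event $\theta=\theta'$ contributes. So $(c^2/2)^{2m}\leq1/m!$ for every $m$, which is impossible. Hence $\Q$ splits.
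\end{proof}

\section{Counterexamples}\label{s5}

\begin{prop}\label{ex}
Let $N$ be a nontrivial normal subgroup of $G$. The conjugation action $G\curvearrowright\eL(N)$ is not reflecting. If $N$ is an FC-group, then its restriction to some invariant abelian subalgebra is not reflecting.
\end{prop}

\begin{proof}
Identify $N\rtimes G$ with $\tilde G=\{(g,h)\in G\times G:gh^{-1}\in N\}$, so that $N$ becomes $N\times\{e\}$ and $G$ becomes the diagonal. Let $\Q\subseteq\eL(\tilde G)$ be the fixed algebra of the flip. It contains $\eL(G)$. For $s\in N\setminus\{e\}$, the element $\E_\Q(u_{(s,e)})=\frac12(u_{(s,e)}+u_{(e,s)})$ is not in $\eL(N\times\{e\})$. So $\Q$ does not split.

Now let $N$ be an FC-group. By the first part, we may assume that it contains no nontrivial abelian normal subgroup of $G$. In particular its centre is trivial. An FC-group is torsion modulo its centre, and a torsion FC-group is a union of finite normal subgroups \cite[Section 14.5]{Ro96}. So $N$ has a finite minimal normal subgroup. Its distinct $G$-conjugates $F_i$ commute with each other. By our assumption they are nonabelian, hence centreless. We may therefore replace $N$ by $\bigoplus_iF_i$.

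The rest is a variant of the constructions in \cite{AGG24b,CF26}. Let $p_i=|F_i|^{-1}\sum_{s\in F_i}u_s$. Let $\A$ be a copy of the algebra generated by the $p_i$, with the conjugation action, and let $q_i\in\A$ be the copy of $p_i$. As $N$ acts trivially on $\A$,
\[
\A\rtimes N=\overline{\bigotimes}_i\big(W^*(q_i)\otimes\eL(F_i)\big)\ \supseteq\ \mathcal P:=\overline{\bigotimes}_i\big(\eL(F_i)+\C q_ip_i\big).
\]
The algebra $\mathcal P$ is $G$-invariant and contains $\eL(N)$. So the weakly closed span $\Q$ of the spaces $\mathcal Pu_g$ is an intermediate algebra, and $\E_\Q=\E_{\mathcal P}$ on $\A\rtimes N$. Hence
\[
\E_\Q(q_i)=q_ip_i+\tau(q_i)(1-p_i).
\]
Its Fourier coefficient at $s\in F_i\setminus\{e\}$ is $(q_i-\tau(q_i))/|F_i|\neq0$. So $\Q$ does not split.
\end{proof}

The last example is a von Neumann algebraic form of the ideal construction of \cite{AGG24b}.

\begin{prop}\label{nonicc}
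If $G$ is not icc, then no action of $G$ on a diffuse abelian algebra $\A$ is reflecting.
\end{prop}

\begin{proof}
Take a central projection $p\neq0,1$ of $\eL(G)$, and put $\Q=p\M p\oplus(1-p)\eL(G)$. If $b\in\Q\cap\A$, then $(1-p)b\in\eL(G)$, and applying $\E_\A$ shows that $b$ is scalar. So if $\Q$ splits, then $\Q=\eL(G)$. For every projection $a\in\A$ we then get
\[
\tau(a)\tau(p)1=\E_\A(pap)\geq\tau(p)^2a.
\]
This fails when $0<\tau(a)<\tau(p)$.
\end{proof}

\end{document}
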